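\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\pa}{\partial}
\newcommand{\te}{\theta}
\newcommand{\ep}{\varepsilon}
\newcommand{\kb}{\bar\kappa}
\newcommand{\fin}{f_{\rm in}}
\newcommand{\hin}{f_{{\rm in},\neq}}
\newcommand{\cP}{\mathcal P}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cT}{\mathcal T}
\newcommand{\mm}{\mathfrak m}
\newcommand{\ls}{\lesssim}
\newcommand{\la}{\lessapprox}
\newcommand{\step}[2]{\medskip\noindent{\bf Step \# #1: #2.}}
\allowdisplaybreaks

\title[Optimal Thresholds in the Kinetic Vicsek Model]{Optimal Threshold Exponents for Mixing and Enhanced Dissipation in the Kinetic Vicsek Model}
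\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We consider large solutions of the kinetic Vicsek equation with alignment strength $\kappa$ and small angular noise $\nu$. Gu and He proved that they homogenize in space at the rate $\nu^{1/2}$ if $\kappa\le\nu^{5/6+}$, and mix at the rate $t^{-1/2}$ if $\kappa\ls\nu$. We determine the best exponents. If the speed of the agents is constant, or has bounded variation, both estimates hold for $\kappa\le\nu^{1/2+}$ and both fail for $\kappa\ge\nu^{1/2-}$. If the speed is an arbitrary function of time, a parametric resonance occurs and the best exponent for homogenization is $7/12$. The phase transition of the homogeneous model carries over to inhomogeneous solutions in these ranges.
\end{abstract}
\maketitle

\section{Introduction}
Fibroblasts crawling on a liquid crystalline substrate develop a common orientation over time \cite{Luo}. Gu and He \cite{GH} modeled this process by a version of the Vicsek dynamics \cite{Vicsek}, in which agents travel at a prescribed speed, turn towards the headings of their neighbors, and are subject to angular noise. In the limit of many agents (see \cite{BCC}), the density $f(t,x,\te)$ on $\T^2\times\T$, $\T=\mathbb R/2\pi\mathbb Z$, solves
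\begin{equation}\label{eq}
\begin{gathered}
\pa_tf+v(t)\,p\cdot\nabla_xf+\kappa\pa_\te(fL[f])=\nu\pa_\te^2f,\qquad p=(\cos\te,\sin\te),\qquad f(0)=\fin,\\
L[f](t,x,\te)=\iint\Phi(y-x)\Psi(\eta-\te)f(t,y,\eta)\,dy\,d\eta .
\end{gathered}
\end{equation}
We work in the setting of \cite{GH}. The speed $v$ is smooth with values in $[1/2,1]$, and the influence functions are smooth with
\begin{equation}\label{struct}
\Phi\text{ even},\qquad\int\Phi\,dx=1,\qquad\Psi(\te)=\sin\te\,\psi(\te),\qquad\psi\text{ even and positive}.
\end{equation}
We give $\T^2$ total measure one, which only changes $\kappa$ by a constant factor. All initial data are smooth and positive, with mass one. The mass is conserved and bounds every derivative of $L[f]$ in $(x,\te)$, so solutions are global, smooth and positive.

For solutions independent of $x$ and $\Psi=\sin$, Frouvelle and Liu \cite{FL} proved a phase transition at $\kappa=2\nu$. For inhomogeneous solutions close to equilibrium, stability is known for a BGK variant \cite{MSW} and for the model with local interactions below the transition \cite{BF}. To reduce a large solution to the homogeneous dynamics, one writes
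\[
\langle f\rangle=\int_{\T^2}f\,dx,\qquad f_{\neq}=f-\langle f\rangle,
\]
and has to show that $f_{\neq}$ decays.

Two mechanisms produce such decay when $\kappa=0$. \emph{Enhanced dissipation} damps the $L^2$ norm of $f_{\neq}$ at the rate $\nu^{1/2}$, and \emph{mixing} makes its $H^{-1}$ norm decay like $t^{-1/2}$, uniformly in $\nu$. See \cite{AO,CDG1,CDG2} for self-propelled particles, \cite{BCZ,AB,LL} for shear flows, and \cite{CH,BCN} for shear flows with moving critical points. The main theorem of Gu and He \cite[Theorem 1.1]{GH} extends enhanced dissipation to \eqref{eq} when $\kappa\le\nu^{5/6+\gamma}$ and $\nu$ is small in terms of $\|\fin\|_{L^2}$. It extends mixing, up to times of order $\nu^{-1/2}$, when $v\equiv1$ and $\kappa\le C\nu$. We know of no later improvement of these ranges. Our first theorem enlarges both.

\begin{theorem}[Spatial Homogenization]\label{thm1}
Let $\gamma>0$, and consider either of the cases
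\[
{\rm(I)}\quad\int_0^\infty|\dot v|\,dt\le V,\quad\alpha=\frac12;\qquad\qquad{\rm(II)}\quad v\text{ arbitrary},\quad\alpha=\frac7{12}.
\]
There is $\nu_0>0$, depending only on $\Phi,\Psi,\gamma$ and, in case {\rm(I)}, on $V$, such that the following holds if
\begin{equation}\label{hyp}
0<\nu\le\nu_0,\qquad0<\kappa\|\fin\|_{L^2}\le\nu^{\alpha+\gamma}.
\end{equation}

\noindent{\bf a) Enhanced Dissipation:} For all $t\ge0$,
\begin{align}
\|f_{\neq}(t)\|_{L^2}&\le C_1e^{-\delta\nu^{1/2}t}\|\hin\|_{L^2},\label{ED}\\
\|\langle f\rangle(t)\|_{L^2}&\le C(\Phi,\Psi)\big(\|\fin\|_{L^2}+(\kappa/\nu)^{1/4}\big).\label{zero}
\end{align}

\noindent{\bf b) Mixing:} In case {\rm(I)}, if also $\kappa\|\hin\|_{H^1}\le\nu^{1/2+\gamma}$, then for all $t\ge0$,
\begin{equation}\label{mix}
\|f_{\neq}(t)\|_{H^{-1}}\le C_2(1+t)^{-1/2}\|\hin\|_{H^1}.
\end{equation}
The positive constants $C_1,C_2,\delta$ are universal.
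\end{theorem}

\begin{remark}
Case {\rm(I)} includes constant speeds and the decreasing speeds that motivate \cite{GH}. Case {\rm(II)} includes every speed allowed there. The extra condition in {\bf b)} can be dropped if $\kappa\|\fin\|_{L^2}\le\nu^{3/4+\gamma}$, and so in the mixing regime of \cite{GH}. Indeed, if it then fails, we have $\|\hin\|_{L^2}\le\nu^{1/4}\|\hin\|_{H^1}$, and \eqref{mix} follows from \eqref{ED}.
\end{remark}

The second theorem shows that neither value of $\alpha$ can be lowered.

\begin{theorem}[Optimality]\label{thm2}
There are $c,C>0$, depending only on $\Phi,\Psi$, with the following properties.

\noindent{\bf a)} Let $v$ be arbitrary, $0<\gamma<1/6$, $\nu\le\nu_0(\Phi,\Psi,\gamma)$ and $\nu^{1/2-3\gamma}\le\kappa\le1$. Set $t=\kappa\nu^{\gamma-1}\ge\nu^{-1/2-2\gamma}$. Each of the inequalities
\[
\|f_{\neq}(t)\|_{L^2}\ge c\|\hin\|_{L^2},\qquad\|f_{\neq}(t)\|_{H^{-1}}\ge c\nu^{-\gamma}t^{-1/2}\|\hin\|_{H^1}
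\]
holds for some datum with $\|\fin\|_{H^1}\le C$ and $\hin\ne0$.

\noindent{\bf b)} Let $\Phi$ be nonconstant. There is a periodic speed $v$, depending only on $\Phi$, such that if $\nu\le c$, $1\le M\le\frac12\nu^{-1/6}$ and $0<\kappa M\le\nu^{1/2}$, then some datum with $\|\fin\|_{L^2}\le CM$ and $\hin\neq0$ satisfies
\[
\sup_{t\ge0}\|f_{\neq}(t)\|_{L^2}\ge c\,\kappa M\nu^{-7/12}\,\|\hin\|_{L^2}.
\]
\end{theorem}

Let $\mathcal S$ be the set of homogeneous equilibria, that is, of probability densities $G$ on $\T$ with $\nu G'=\kappa GL[G]$. For $\Psi=\sin$ it consists of the uniform density if $\kappa\le2\nu$, and of the uniform density and a circle of von Mises densities if $\kappa>2\nu$ \cite{FL}.

\begin{cor}\label{cor}
{\bf a)} Under \eqref{hyp}, $\operatorname{dist}_{L^2}(f(t),\mathcal S)\to0$ as $t\to\infty$.

\noindent{\bf b)} In case {\rm(I)}, let $\nu\le\nu_0(\Phi,\Psi,\gamma,V)$ and $\kappa\le\nu^{3/5+\gamma}$. Then every solution, whatever the size of its datum, satisfies $\|f_{\neq}(t)\|_{L^2}=O(e^{-\delta\nu^{1/2}t})$ and $\operatorname{dist}_{L^2}(f(t),\mathcal S)\to0$.
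\end{cor}

\begin{remark}
We do not decide whether the factor $\nu^\gamma$ in \eqref{hyp} can be replaced by a small constant, and we do not claim that $3/5$ is optimal in Corollary \ref{cor}.
\end{remark}

As in \cite{GH}, we compare $f_{\neq}$ with a linear evolution on successive time intervals. Our linear evolution includes the drift $\kappa L[\langle f\rangle]$, which is too large to be an error term. We bound the remaining field $L[f_{\neq}]$ in $L^2_t$ by Kato's method of positive commutators \cite{Kato}. A similar pairing of a square integrable field with the dissipation gives the exponent $1/2$ near Couette flow \cite{BVW}. Here the commutator degenerates at the critical points of $k\cdot p$, and the drift can carry agents across them. We show that the drift is almost a polynomial in time, which limits the number of crossings. The degeneracy itself leads to the exponent $7/12$. In case (I) it is compensated by $\Psi(0)=\Psi(\pi)=0$, through two normal form transformations in the spirit of \cite{Shatah}. The gain from weights that vanish at critical points was used for active suspensions in \cite{CDG1}.

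Section \ref{sec2} proves Theorem \ref{thm1}, and Section \ref{sec3} proves Theorem \ref{thm2} and Corollary \ref{cor}. The linear estimates are in Appendices \ref{appA} and \ref{appB}, which use only the definitions at the start of Section \ref{sec2}.

\medskip\noindent{\bf Notation:} A prime or $\pa$ denotes $\pa_\te$, and $p^\perp=p'$. The $L^2$ norm and inner product are $\|\cdot\|$ and $(\cdot,\cdot)$, and $L^qL^2$ means $L^q_tL^2$. The Fourier coefficients in $x$ are $u_k$. Thus $L[u]_k=\Phi_k\cL u_k$, where $\cL u(\te)=\int\Psi(\eta-\te)u(\eta)d\eta$ and $\Phi_k$ decays rapidly. Kernels and their integral operators share a name. We put $\Lambda=\log(1/\nu)$. We write $A\ls B$ for $A\le CB$ and $A\la B$ for $A\le C\Lambda^CB$, where $C=C(\Phi,\Psi,\gamma,V)$. Throughout, $\nu$ is small in terms of these parameters.

\section{Nonlinear Enhanced Dissipation and Mixing}\label{sec2}
We may assume $\gamma\le1/10$. Set
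\[
M=\|\fin\|,\quad\ep=\nu^\gamma,\quad\kb=\nu^{\alpha+\gamma},\quad T=\Lambda^2\nu^{-1/2},\quad\tau_0=\nu^{-1/3},\quad N=\lceil2/\gamma\rceil .
\]
Since $M\ge(2\pi)^{-1/2}$, we have $\kappa+\nu\ls\kb$. Also $\kb T\le\Lambda^2\ep$ and $(\kb T)^N\le\nu$. A \emph{window} is a time interval of length at most $T$. Write $g=\langle f\rangle$, $h=f_{\neq}$ and $b=\kappa L[g]$, so that $|\pa^jb|\le C_j\kb$. With
\[
D=\pa_t+v\,p\cdot\nabla_x,\qquad P=D+b\pa,\qquad\cP=P+b'-\nu\pa^2,
\]
the equation becomes
\begin{equation}\label{feq}
\cP f=-\kappa\pa(L[h]f),\qquad\cP h=-\kappa\pa(L[h]f)_{\neq}.
\end{equation}
These operators act on each mode $k$ separately, and so does the propagator $S(t,s)$ of $\cP u=0$. We call $b$ \emph{tame} on a window if there
\begin{equation}\label{tame}
b=\bar b+O(\nu^{3/4}),\qquad\bar b\text{ is a polynomial in $t$ of degree at most }N,\qquad|\pa_t^i\pa^j\bar b|\le C_{ij}\kb^{1+i}.
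\end{equation}

On a window $J$ we use the norms
\begin{gather*}
\|u\|_E=\|u\|_{L^\infty L^2}+\nu^{1/2}\|\pa u\|_{L^2L^2},\qquad\|u\|_X=\|u\|_E+\|Pu\|_{E'},\\
\|G\|_{E'}=\inf\{\|G_1\|_{L^1L^2}+\|G_2\|_{L^2L^2}:G=G_1+\nu^{1/2}\pa G_2\}.
\end{gather*}
The field is measured by
\[
\mm(t)=\sum_{k\ne0}|k|^{-4}\|h_k(t)\|_{H^{-4}(\T)},\qquad\lambda_J=\|\mm\|_{L^2(J)},\qquad\text{so that}\quad\|L[h]\|_{C^1}\ls\mm\ls\|h\|_{H^{-1}}.
\]
The usual energy estimate gives
\begin{gather}
\frac d{dt}\|f\|^2+2\nu\|\pa f\|^2\le C\kappa\|f\|^2,\label{enf}\\
\|u\|_X\ls\|u(\min J)\|+\|\cP u\|_{E'},\qquad\|\cP f\|_{E'}+\|\cP h\|_{E'}\ls\kappa\nu^{-1/2}\lambda_J\|f\|_{L^\infty L^2}.\label{en}
\end{gather}
If $\cP\bar g=0$ and $\bar g$ is independent of $x$, energy estimates for its derivatives and Nash's inequality give the standard smoothing bounds
\begin{equation}\label{heat}
\|\pa^j\bar g(s+\tau)\|_{L^q}\ls(\nu\tau)^{-\frac12(j+\frac1r-\frac1q)}\|\bar g(s)\|_{L^r},\qquad0<\tau\le2/\kb,\quad r\in\{1,2\},\quad q\in\{2,\infty\}.
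\end{equation}
For real $\phi(t)$ with $\langle\phi(t)\rangle=0$, let $\phi(s)=S(t,s)^*\phi(t)$. Then $P\phi=-\nu\pa^2\phi$, and $\|\phi\|_X\ls\|\phi(t)\|$ on a window $[t_0,t]$. For $J\subset[t_0,t]$ we have
\begin{gather}
\big(h(t)-S(t,t_0)h(t_0),\phi(t)\big)=\cT_{[t_0,t]},\qquad\cT_J:=\kappa\int_J\iint L[h]\,f\,\pa\phi,\label{dual}\\
|\cT_J|\ls\kappa\nu^{-1/2}\lambda_J\|f\|_{L^\infty L^2}\|\phi(t)\|.\label{crude}
\end{gather}
A function $w$ is a \emph{multiplier of size $A$} on $J$ if $Pw=\pm\nu\pa^2w+r$ with
\[
\sum_k\sup_J\big(\|w_k\|_{L^\infty}+(\nu|J|)^{1/2}\|\pa w_k\|_{L^\infty}+|J|\,\|r_k\|_{L^\infty}\big)^2\ls A^2.
\]
Finally, for a mode $k\ne0$ and a scale $\ell\in[\nu^{1/4},1]$, put
\begin{gather*}
\rho(\te)=\Big(\ell^2+\frac{|k\cdot p^\perp|^2}{|k|^2}\Big)^{1/2},\qquad\omega=\ell^2+\frac{|b|}\rho,\qquad\Omega(\te,\eta)=\frac{k\cdot(p(\te)-p(\eta))}{|k|},\\
\|u\|_*=\sup\Big\{\Big|\int\zeta u\,d\te\Big|:|\pa^j\zeta|\le\rho^{1/2-j}\text{ for }j\le3\Big\},\qquad\cN(u)=\|u\|_*+\|\omega^{1/2}u\|.
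\end{gather*}
Note that $\ell^{1/2}\|u\|_{H^{-4}}\ls\|u\|_*$ and $\ell\|u\|\le\cN(u)\ls\|u\|$. Unless stated otherwise, $\ell=\nu^{1/4}$.

\begin{proof}[Proof of Theorem \ref{thm1} {\bf a)}]
The proof has five steps. The first sets up a bootstrap, the second controls the drift, and the others close the bootstrap at early and at late times.

\step1{The bootstrap} We claim that if \eqref{ED} holds on $[0,t_0]$ with $C_1=3e$, then $b$ is tame on $[t_0,t_0+T]$, and on this window
\begin{equation}\label{dev}
\|h(t)-S(t,t_0)h(t_0)\|\la\ep\|h(t_0)\|.
\end{equation}
Choose $\delta$ with $C_0e^{-\delta_0/\delta}\le1/4$, where $C_0,\delta_0$ are from Lemma \ref{lemA}. Since $\|S(t,t_0)\|\le2$ on a window, \eqref{dev} gives $\|h(t)\|\le3\|h(t_0)\|$ there. It also gives $\|h(t_0+\delta^{-1}\nu^{-1/2})\|\le e^{-1}\|h(t_0)\|$. Induction then proves \eqref{ED}. Nash's inequality
\begin{equation}\label{nash}
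\|g\|^2\le a^2\|\pa g\|^2+Ca^{-1},\qquad0<a\le1,
\end{equation}
turns \eqref{enf} into $\frac d{dt}\|f\|^2+\kappa\|f\|^2\le C\kappa(1+(\kappa/\nu)^{1/2}+\|h\|^2)$, and \eqref{zero} follows.

To prove the claim we may assume $h(t_0)\ne0$. Let $I=[t_0,t_1]$ be a window on which
\begin{equation}\label{boot}
\|h(t)\|\le4\|h(t_0)\|,\qquad\kappa^2\lambda_I^2\le\nu^{3/4}.
\end{equation}
By continuity it suffices to show that $b$ is tame on $I$, that \eqref{dev} holds on $I$, and that $\kappa^2\lambda_I^2\la\ep\nu^{3/4}$.

\step2{The drift is tame} Let $K_0=\Psi(\eta_1-\te)$ and
\[
K_n=\kb^{-1}\sum_{j=1}^n\big(\kappa\Psi(\eta_{n+1}-\eta_j)\pa_{\eta_j}+\nu\pa_{\eta_j}^2\big)K_{n-1},\qquad\beta_n(t,\te)=\int K_n\prod_{j=1}^{n+1}g(t,\eta_j)\,d\eta_j .
\]
For $n\le N+1$, the $K_n$ and $\beta_n(t,\cdot)$ are bounded in each $C^j$, uniformly in $\nu$. We have $\cP g=-\kappa\pa\langle L[h]h\rangle$, and the integral of $\langle L[h]h\rangle$ against a smooth function is $O(\mm^2)$. Hence $\pa_t\beta_n=\kb\beta_{n+1}+O(\kappa\mm^2)$. Since $b=\kappa\beta_0$, iteration gives
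\[
b(t)=\kappa\sum_{n=0}^N\frac{(\kb(t-t_0))^n}{n!}\beta_n(t_0)+O\big(\kappa(\kb T)^{N+1}+\kappa^2\lambda_I^2\big).
\]
By \eqref{boot}, this is \eqref{tame}. All results of the appendices now apply on $I$.

\step3{Early times, case {\rm(I)}} Let $t_0\le2/\kb$, so that $\|f\|_E\ls M$ by \eqref{enf}. Recall that $\kappa M\nu^{-1/2}\le\ep$, and set
\[
Y=\sup_{k\ne0}|k|^{-1}\Big(\|h_k\|_E+\big\|\|h_k\|_*\big\|_{L^2_t}\Big),\qquad\text{so that}\quad\mm\ls Y,\quad\lambda_I\ls\ell^{-1/2}Y.
\]
The factor $\ell^{-1/2}$ makes \eqref{crude} insufficient, so we split the field. Let $\tilde Q=\Psi(\eta-\te)/(i\Omega+\rho(\eta))$. The numerator is $O(\rho(\te)+\rho(\eta))$. By \eqref{den}, the denominator has modulus $\gtrsim\rho(\te)^2+\rho(\eta)$. Therefore
\begin{equation}\label{Qt}
|\pa_\eta^j\tilde Q|\ls\rho(\eta)^{-1/2-j}\quad(j\le3),\qquad|\pa_\te\tilde Q|\ls\rho(\eta)^{-1}.
\end{equation}
The commutator $[D,\tilde Q]$ has kernel $iv|k|\Omega\tilde Q$. Thus
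\[
L[h]=v^{-1}DZ+R,\qquad Z_k=\frac{\Phi_k}{|k|}\tilde Qh_k,\qquad R_k=\Phi_k\Big(\tilde Q(\rho h_k)-\frac{\tilde QDh_k}{v|k|}\Big).
\]
Here $Dh=\pa(\nu\pa h-bh-\kappa(L[h]f)_{\neq})$, and mode $k$ of the expression in parentheses has $L^2L^2$ norm $\ls\ell|k|Y$. By \eqref{Qt}, $\|\pa_\eta\tilde Q\|_{L^2_\eta}\ls\ell^{-1}$ and $|\tilde Q(\rho h_k)|\ls\|h_k\|_*$. Summing over $k$, we find
\begin{equation}\label{RZ}
\|R\|_{L^2L^\infty}+\|Z\|_{L^\infty}+\ell^{1/2}\|\pa Z\|_{L^\infty}\la Y,\qquad\|Zf\|_E+\|L[h]f\|_E\la MY.
\end{equation}

Let $\Pi=(1-\nu\pa^2)^{-1}$. It satisfies $\|\Pi\|\le1$, $\|\pa\Pi\|\le\nu^{-1/2}$ and $\|(1-\Pi)u\|\le\nu^{1/2}\|\pa u\|$. The correction $W=\kappa v^{-1}\pa\Pi(Zf)_{\neq}$ therefore obeys
\begin{equation}\label{W}
\|W\|_E+\|W\|_{L^2L^2}\la\ep Y .
\end{equation}
From \eqref{feq} we get $\cP(h+W)=(G_1+G_2)_{\neq}$, where
\begin{align*}
G_1&=\kappa\pa\big\{v^{-1}\Pi(ZDf)-\Pi(Rf)-(1-\Pi)(L[h]f)\big\}+\pa(bW-\nu\pa W)-\frac{\dot v}vW,\\
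G_2&=\kappa[p\cdot\nabla_x,\pa\Pi](Zf).
\end{align*}
Each term in braces has $L^2L^2$ norm $\la MY$ by \eqref{RZ}. For the first one, use
\[
ZDf=\nu\pa(Z\pa f)-\nu\,\pa Z\,\pa f-\kappa Z\pa(L[f]f).
\]
Together with \eqref{W} and the bound on $\int|\dot v|$, this gives $\|G_1\|_{E'}\la\ep Y$.

The symbol $in/(1+\nu n^2)$ of $\pa\Pi$ has first differences $O(1)$ and second differences $O(\nu^{1/2})$. Multiplication by $e^{\pm i\te}$ shifts $n$ by one, so
\begin{equation}\label{G2}
G_{2,k}=\kappa\big((k\cdot p^\perp)B_1+\nu^{1/2}(k\cdot p)B_2\big)(Zf)_k
\end{equation}
with Fourier multipliers $B_1,B_2$ of norm $O(1)$. In particular $\|G_{2,k}\|_{L^1L^2}\la\ep|k|Y$. Apply \eqref{en} and Lemma \ref{lemK} to $h_k+W_k$, and remove $W_k$ by \eqref{W}. This gives $Y\la\|h(t_0)\|+\ep Y$. Hence $Y\la\|h(t_0)\|$, and $\kappa^2\lambda_I^2\la\kappa^2M^2\nu^{-1/4}\le\ep^2\nu^{3/4}$.

To prove \eqref{dev}, let $\|\phi(t)\|=1$. On $I\cap[t-1,t]$ we use \eqref{crude} and $\mm\ls Y$. On $[t_0,t-1]$ we test the equation for $h+W$ against $\phi$. The terms $W$ and $G_1$ contribute $\la\ep Y$. Lemma \ref{lemA} gives $\|p^\perp\cdot\nabla_x\phi\|\ls(\nu\tau^3)^{-1/2}$ and $\|\nabla_x\phi\|\ls(\nu\tau^2)^{-1}$ at time $t-\tau$. So, by \eqref{G2}, the term $G_2$ contributes
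\[
\la\kappa MY\int_1^\infty\nu^{-1/2}(\tau^{-3/2}+\tau^{-2})\,d\tau\ls\ep Y .
\]

\step4{Early times, case {\rm(II)}} Again $t_0\le2/\kb$ and $\|f\|_E\ls M$. Now $\kappa M\nu^{-1/2}\le\ep\tau_0^{-1/4}$. Let $H=\|h\|_{E(I)}\ls M$. Take $\tau\in[\tau_0,T]$ and $J\subset I$ with $|J|\le\tau$. Lemma \ref{lemK} with $\ell=\max(\tau^{-1/2},\nu^{1/4})$, and \eqref{en}, give $\lambda_J^2\la\tau^{1/2}H(H+\tau_0^{-1/4}\lambda_J)$. Consequently
\begin{equation}\label{lamII}
\lambda_J\la H\tau^{1/2}\tau_0^{-1/4},\qquad\|h\|_{X(J)}\la H(\tau/\tau_0)^{1/2},\qquad\|f\|_{X(J)}\la M(\tau/\tau_0)^{1/2}.
\end{equation}
Let $\|\phi(t)\|=1$. For $J=I\cap[t-\tau_0,t]$, \eqref{crude} gives $|\cT_J|\la\ep H$. The rest of $[t_0,t]$ splits into $O(\Lambda)$ intervals $J=I\cap[t-2\tau,t-\tau]$ with $\tau=2^j\tau_0$. On these, $\pa\phi$ is a multiplier of size $(\nu\tau)^{-3/4}$ by Lemma \ref{lemA}. Thus \eqref{triII} gives
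\begin{equation}\label{712}
|\cT_J|\la\kappa MH\,\tau^{1/4}(\nu\tau)^{-3/4}(\tau/\tau_0)^{1/2}=\kappa M\nu^{-7/12}H\le\ep H .
\end{equation}

It remains to bound $H$. Let $\bar g(t)=S(t,t_0)g(t_0)$ and $\tilde f=f-\bar g$. Then $\tilde f_{\neq}=h$, $\tilde f(t_0)=h(t_0)$, and
\begin{equation}\label{ft}
\cP\tilde f+\kappa\pa(L[h]\tilde f)=-\kappa\pa(L[h]\bar g).
\end{equation}
The right side has zero average in $x$, so the energy estimate gives
\[
H^2\ls\|h(t_0)\|^2+\kappa MTH^2+\sup_{t\in I}\kappa\Big|\int_{t_0}^t\iint L[h]\,h\,\bar g'\Big|.
\]
The part of the last term with times in $[t_0,t_0+\tau_0]$ is $\la\ep H^2$, by \eqref{lamII} and $\|\bar g'\|_{L^2L^2}\ls M\nu^{-1/2}$. On $I\cap[t_0+\tau,t_0+2\tau]$, the function $\bar g'$ is a multiplier of size $M(\nu\tau)^{-3/4}$ by \eqref{heat}. The computation \eqref{712} then gives $\la\ep H^2$ again. Hence $H\ls\|h(t_0)\|$, and \eqref{dev} follows from \eqref{dual}. Moreover $\kappa^2\lambda_I^2\la\kappa^2M^2\nu^{-1/3}\le\ep^2\nu^{5/6}$.

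\step5{Late times} Let $t_0\ge2/\kb$ and $t_*=t_0-1/\kb$. By the induction hypothesis and \eqref{boot}, $\kappa\|h\|\ls\kappa Me^{-\delta/\ep}\le\nu^{10}$ on $[t_*,t_1]$. This settles the bound on $\lambda_I$. Now put $\bar g(t)=S(t,t_*)g(t_*)$ and $\sigma=(\nu/\kb)^{1/2}\ge\ell$. Since $\bar g$ is a probability density, \eqref{heat} gives on $I$
\begin{equation}\label{gbar}
\|\pa^j\bar g\|\ls\sigma^{-j-1/2},\qquad\|\pa^j\bar g\|_{L^\infty}\ls\sigma^{-j-1}\qquad(j\le2).
\end{equation}
The energy estimate for \eqref{ft} on $[t_*,t_1]$, with \eqref{heat}, shows that $\tilde f=f-\bar g$ has $\kappa\|\tilde f\|_E\le\nu^9$. In the equation
\[
\cP h+\kappa\pa(\bar gL[h])=-\kappa\pa(\tilde fL[h])_{\neq},
\]
the right side thus has norm at most $\nu^7\|h(t_0)\|$ in $L^1(I;L^2)$. By Duhamel's formula, \eqref{dev} reduces to the following linear statement, uniformly in $k\ne0$ and in $s\le t$ in $I$:
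\begin{equation}\label{lin}
\cP u=-\kappa\Phi_k\pa(\bar g\,\cL u)\quad\Longrightarrow\quad\|u(t)-S(t,s)u(s)\|\la\ep\|u(s)\|.
\end{equation}

Write $n=\cN(u)$ and $\cN'(\phi)=\cN(\phi)+\sigma^2\cN(\bar g'\phi)$. We shall find $W$ with $\cP(u+W)=G+G_1$ and
\begin{equation}\label{goal}
\begin{gathered}
\|W\|\la\ep\|u\|,\qquad\cN(W)\la\ep n,\\
|(G,\phi)|\la\ep n\,\cN'(\phi)\ \text{ for all }\phi,\qquad\|G_1\|_{L^1L^2}\la\ep\|u\|_{L^\infty L^2}.
\end{gathered}
\end{equation}
Let us first check that this implies \eqref{lin}. By \eqref{gbar}, $\bar g'$ is a multiplier of size $\sigma^{-2}$ on $I$. Lemma \ref{lemK} and \eqref{prod} therefore give $\|\cN'(\phi)\|_{L^2_t}\la\|\phi(t)\|$ for adjoint solutions. By duality, for $J\subset[s,t]$,
\[
\Big\|\int_JS(t,r)G(r)\,dr\Big\|\la\ep\|n\|_{L^2(J)}.
\]
Lemma \ref{lemK} also gives $\|\cN(S(\cdot,r)u_0)\|_{L^2_t}\la\|u_0\|$. We combine these by the dyadic argument of \cite{CK}. Bisect $[s,t_1]$ repeatedly until the pieces have length at most one. This splits $\{r<t\}$ into $O(\Lambda)$ generations of squares, and triangles along the diagonal. The two bounds apply on each square, and the squares of one generation have disjoint projections on both axes. On the triangles we use $\cN,\cN'\ls\|\cdot\|$. We obtain
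\[
\Big\|\cN\Big(\int_s^tS(t,r)G(r)\,dr\Big)\Big\|_{L^2_t}\la\ep\|n\|_{L^2_t}.
\]
So $\Xi=\|u\|_{L^\infty L^2}+\|n\|_{L^2_t}$ satisfies $\Xi\la\|u(s)\|+\ep\Xi$, while $\|u(t)-S(t,s)u(s)\|\la\ep\Xi$. This gives \eqref{lin}.

We turn to \eqref{goal}. Since $\|\cL u\|_{C^3}\ls\ell^{-1/2}n$, we have
\[
\kappa|(\bar g\,\pa\cL u,\phi)|\ls\kappa\sigma^{-1/2}\ell^{-3/2}n\,\cN(\phi)\ls\ep n\,\cN(\phi).
\]
Only $\kappa\Phi_k\bar g'\cL u$ is left. In case (II) we take $W=G_1=0$. Indeed \eqref{nonull} bounds the pairing of this term with $\phi$ by $C\kappa\ell^{-1/2}\sigma^{-2}n\,\cN'(\phi)$, and $\kappa\ell^{-1/2}\sigma^{-2}\ls\kb^2\nu^{-9/8}\le\ep$.

In case (I) we use Lemma \ref{lemQ} and its terminology. Let $z=Qu$. Insert $Pu=\nu u''-b'u-\kappa\Phi_k\pa(\bar g\cL u)$ in \eqref{null} and integrate by parts in $\eta$. The result is
\[
(v|k|+c)\,\cL u=Pz-y+|k|r,
\]
where $r$ is a remainder and
\[
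c=\kappa\Phi_k\int\pa_\eta Q\,\bar g(\eta)\,d\eta,\qquad y=\kappa\Phi_k\int\pa_\eta Q\,\bar g(\eta)\big(\cL u(\eta)-\cL u(\te)\big)d\eta .
\]
The kernel $\pa_\eta Q$ is a symbol of size $1/(d\rho(\eta))$, and $\cL u(\eta)-\cL u(\te)$ is a symbol of size $d\,\ell^{-1/2}n$. So $c$ is a symbol of size $\kappa\ell^{-2}\ls\ep$. Likewise $y$ is a symbol of size $\kappa\ell^{-3/2}n\le\rho^{1/2}n$, hence a remainder. By the equation for $\bar g$ and \eqref{om},
\[
|\pa_tc|\ls\kappa\int\big|(b(\eta)\pa_\eta^2+\nu\pa_\eta^3)Q\big|\,\bar g\,d\eta\ls\kappa\sup_\eta\frac{\omega(\eta)}{d\,\rho(\eta)}\ls\omega(\te),
\]
and clearly $|b\,\pa c|\ls\omega$. Divide by $a=v|k|+c$ and put $\tilde z=z/a$. Since $|k|/a$ is a symbol of size one and $|z|\ls U$, we get
\begin{equation}\label{Lz}
\cL u=P\tilde z+\tilde r+O(|\dot v|U),\qquad\tilde r\text{ a remainder}.
\end{equation}
Take $W=\kappa\Phi_k\bar g'\tilde z$. We have
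\[
\cP(\bar g'\tilde z)-\bar g'P\tilde z=-\tilde z\,\pa(b'\bar g)-2\nu\bar g''\tilde z'-\nu\bar g'\tilde z''=O(\sigma^{-2}\ell^2U),
\]
by \eqref{gbar} and $|\pa^j\tilde z|\ls\ell^{-j}U$. This is $\sigma^{-2}$ times a remainder. Since $\kappa\sigma^{-2}\ls\ep$, the second line of \eqref{goal} follows from \eqref{Lz}, with $G_1$ the term containing $\dot v$. The bounds on $\|W\|$ and $\|\omega^{1/2}W\|$ follow from $|W|\ls\ep U$ and \eqref{U}. Finally $|z|\ls\rho^{-1}\ell^{-1/2}n$, so
\[
\|W\|_*\ls\kappa\ell^{-1/2}n\,\|\bar g'\|\,\|\rho^{-1/2}\|\la\kappa\ell^{-2}n\ls\ep n .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1} {\bf b)}]
For $t\le1$ and for $t\ge T$, \eqref{mix} follows from \eqref{ED}. On $[0,T]$ the drift is tame and $\|f\|_E\ls M$. Let $B=\|h(0)\|_{H^1}$ and $1\le t\le T$, and suppose that for $s\le t$,
\begin{equation}\label{bootm}
\|h(s)\|_{H^{-1}}\le\Lambda B(1+s)^{-1/2},\qquad\|h(s)\|\le\Lambda B(1+s/\tau_0)^{-1/2}.
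\end{equation}
By continuity it suffices to prove both bounds at time $t$ with a constant in place of $\Lambda$.

Let $1\le\tau\le t$ and $J\subset[t-2\tau,t]\cap[0,t]$. Treating $\tau\le t/4$ and $\tau>t/4$ separately, we get from \eqref{bootm} and \eqref{en}
\[
\lambda_J\la B\Big(\frac\tau t\Big)^{1/2},\qquad\|h\|_{X(J)}\la B\Big(\frac{\tau+\tau_0}t\Big)^{1/2},\qquad\|f\|_{X(J)}\ls M.
\]
The last bound uses $\kappa B\le\ep\nu^{1/2}$. If $\pa\phi$ is a multiplier of size $A$ on $J$, then \eqref{triI} gives
\begin{equation}\label{Tm}
|\cT_J|\la\ep B\,A\,\big(\nu(\tau+\tau_0)\big)^{1/2}t^{-1/2}.
\end{equation}

First let $\|\phi(t)\|_{H^1}=1$. Use \eqref{crude} on $[t-1,t]$. On the dyadic intervals $[t-2\tau,t-\tau]$ use \eqref{Tm}, where Lemma \ref{lemA} allows $A=(\nu(\tau+\tau_0))^{-1/2}$. Each of the $O(\Lambda)$ terms is $\la\ep Bt^{-1/2}$. By \eqref{dual} and \eqref{A2}, $\|h(t)\|_{H^{-1}}\le(C_0+1)Bt^{-1/2}$.

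Next let $\|\phi(t)\|=1$. By \eqref{ED} we may assume $t\ge\tau_0$. Use \eqref{crude} on $[t-\tau_0,t]$. For dyadic $\tau\ge\tau_0$ use \eqref{Tm} with $A=(\nu\tau)^{-3/4}=\nu^{-1/2}(\tau_0/\tau)^{3/4}$. Each term is $\la\ep B(\tau_0/t)^{1/2}$. By \eqref{dual} and \eqref{A4}, $\|h(t)\|\ls B(\tau_0/t)^{1/2}$.
\end{proof}

\section{Analysis of the Thresholds and of the Long-Time Dynamics}\label{sec3}
Both parts of Theorem \ref{thm2} reduce to a linear problem. Let $g$ be a solution independent of $x$, let $b=\kappa L[g]$, and let $u_0$ be a smooth probability density on $\T$. Take $\fin=g(0)+\mu u_0\cos(k\cdot x)$ with $k\ne0$. As $\mu\to0$ with $\kappa,\nu$ fixed, $\mu^{-1}f_{\neq}\to\operatorname{Re}(e^{ik\cdot x}u)$ in $L^2$, uniformly on bounded time intervals, where
\[
\cP u=-\kappa\Phi_k\pa(g\,\cL u),\qquad u(0)=u_0 .
\]
It therefore suffices to bound $u$ from below. We measure $\te$ from the direction of $k$ and put $\xi(t)=\int_0^tv$. Let $d\Theta=b(t,\Theta)dt+\sqrt{2\nu}\,d\mathsf B$, with $\mathsf B$ a Brownian motion and $\Theta_0$ of law $u_0$. Then $u^\circ=S(t,0)u_0$ satisfies
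\begin{equation}\label{FK}
\int\zeta u^\circ d\te=e^{-i|k|\xi}\,\E\big[\zeta(\Theta_t)e^{i\varphi}\big],\qquad\varphi=|k|\int_0^tv\,(1-\cos\Theta_s)\,ds .
\end{equation}
Since $S$ is a contraction in $L^1$, Gr\"onwall's lemma gives
\begin{equation}\label{pert}
\|u-u^\circ\|_{L^1}\le\exp\Big(C\kappa|\Phi_k|\int_0^t\|g\|_{W^{1,1}}ds\Big)-1.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm2} {\bf a)}]
We use a solution $g$ that forms a narrow beam.

\step1{The beam} Since $\Psi'(0)>0$, there are small $r,m,c_0>0$ with the following property. If $g$ is even and has mass at least $1-2m$ in $[-r,r]$, then $b(0)=0$ and $b'\le-c_0\kappa$ on $[-r,r]$. Fix an even datum $g(0)$ with mass at least $1-m$ in $[-r/2,r/2]$. Evenness is preserved. Put $\sigma^2=\nu/\kappa\le\nu^{1/2}$, so that $t=\nu^\gamma\sigma^{-2}\le\nu^{-1}$.

As long as the mass condition holds, $(b\pa+\nu\pa^2)e^{c_0\te^2/4\sigma^2}\le C\kappa$ on $[-r,r]$. By optional stopping, a trajectory starting in $[-r/2,r/2]$ leaves $[-r,r]$ before time $t$ with probability at most $\nu^{10}$. Since $g$ is the law of the diffusion started from $g(0)$, the mass condition persists up to time $t$. In the same way, the trajectory from $0$ leaves $[-\Lambda\sigma,\Lambda\sigma]$ with probability at most $\nu^{10}$.

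Take $k=(n,0)$ with $n=\lceil\nu^{-\gamma/2}\rceil$. Then $|\Phi_k|\le\nu^{20}$. Also $\|g\|_{H^1}\ls\sigma^{-3/2}$, by the energy estimate up to time $1/\kappa$ and afterwards by \eqref{heat} with $\kappa$ in place of $\kb$. So \eqref{pert} gives $\|u-u^\circ\|_{L^1}\le\nu^{10}$.

\step2{Failure of enhanced dissipation} Choose $u_0$ supported in $[-\sigma,\sigma]$ with $\|u_0\|\le C\sigma^{-1/2}$. The inequality
\[
(b\pa+\nu\pa^2)(1-\cos\te)\le-c\kappa(1-\cos\te)+\nu+C\kappa\mathbf 1_{|\te|>r}
\]
gives $\E(1-\cos\Theta_s)\le C\sigma^2$ for $s\le t$. Hence $\E\varphi\le Cn\nu^\gamma\to0$. Use \eqref{FK} with $\zeta=\mathbf 1_{|\te|\le R\sigma}$ and a large constant $R$. We get $|\int\zeta u(t)|\ge1/2$, so $\|u(t)\|\ge c\sigma^{-1/2}$.

\step3{Failure of mixing} Now let $u_0$ be a fixed bump with $u_0(0)>0$ and small support. Fix the Brownian path and view $\Theta_s$ and $\varphi$ as functions of the starting point $\te\in[-r/2,r/2]$. The flow preserves order, so outside an event of probability $3\nu^{10}$ all these trajectories stay in $[-r,r]$, and
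\[
|\Theta_s|\le|\te|+\Lambda\sigma,\qquad\pa\Theta_s\ge e^{-C\kappa s},\qquad|\pa^j\Theta_s|\le C_je^{-c_0\kappa s}\quad(j\ge1).
\]
Since $t\ge1/\kappa$, it follows that $\varphi''\ge cn/\kappa$ and $|\pa^j\varphi|\le C_jn/\kappa$ for $j\ge1$ on the support of $u_0$. Moreover $|\varphi'(0)|\le C\Lambda\sigma n/\kappa$. So $\varphi$ has a single critical point there, within $C\Lambda\sigma$ of $0$. Its critical value lies between $0$ and $\varphi(0)\le n\Lambda^2\nu^\gamma\to0$. Stationary phase gives $\operatorname{Re}\big(e^{-i\pi/4}\int e^{i\varphi}u_0\big)\ge c(\kappa/n)^{1/2}$ for each such path. By \eqref{FK}, $|\int u(t)|\ge c(\kappa/n)^{1/2}$. For small $\mu$ we conclude that
\[
t^{1/2}\|f_{\neq}(t)\|_{H^{-1}}\big/\|\hin\|_{H^1}\ge c\,n^{-5/2}(\kappa t)^{1/2}\ge c\,\kappa\nu^{2\gamma-1/2}\ge c\,\nu^{-\gamma}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2} {\bf b)}]
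Fix $k\neq0$ with $\Phi_k\ne0$, and define the periodic speed by
\[
v=\dot\xi=\big(\tfrac32+\tfrac14\cos(|k|\xi)\big)^{-1},\qquad\text{so that}\qquad\int_0^te^{-i|k|\xi}ds=\frac{\xi(t)}8+O(1).
\]
This makes agents at $\te=0$ resonate with agents at $\te=\pi/2$. Let $\chi\ge0$ be a smooth bump of integral one. Put $w=\nu^{1/3}$ and $m=Mw^{1/2}\le1/2$, so that $\kappa m\le w^2$. Choose
\[
g(0)=\frac{1-m}{2\pi}+\frac mw\chi\Big(\frac{\te-\pi/2}w\Big),\qquad u_0=w^{-1/2}\chi\Big(\frac\te{w^{1/2}}\Big),\qquad\zeta=\chi'\Big(\frac{\te-\pi/2}w\Big).
\]
Then $\|g(0)\|\ls M$ and $\|u_0\|\ls w^{-1/4}$. We work on $t\le c_1/w$, where $c_1$ is a small constant and $w^{1/2}\le c_1$.

Since $L[1]=0$, the $L^1$ estimates for $g-\frac1{2\pi}$ and $g'$ give
\[
\|g-\tfrac1{2\pi}\|_{L^1}\ls m,\qquad\|b\|_{C^2}\ls\kappa m\le w^2,\qquad\|g\|_{W^{1,1}}\ls m/w .
\]
Testing the equation for $g'$ against $\zeta$ gives $|\frac d{dt}\int\zeta g'|\ls m$. Also $\E\Theta_t^2\ls w$, and \eqref{pert} is $O(c_1)$. With \eqref{FK}, we obtain
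\[
\int\zeta g'd\te=\frac mw\big(\|\chi'\|^2+O(c_1)\big),\qquad\cL u=e^{-i|k|\xi}\Psi(-\te)+O(c_1),\qquad\pa\cL u=O(1).
\]
Let $\tilde\zeta=\zeta e^{i|k|\xi\cos\te}$. Then $\tilde\zeta=\zeta(1+O(c_1))$ and $|\pa^j\tilde\zeta|\ls w^{-j}$. The transport term cancels in the equation for $y=\int\tilde\zeta u$, and
\begin{align*}
\dot y&=\int u\,(b\pa+\nu\pa^2)\tilde\zeta\,d\te-\kappa\Phi_k\int\tilde\zeta\,\pa(g\cL u)\,d\te\\
&=O(w^{3/2}\|u\|)+\frac{\kappa m\Phi_k}w\Big(\psi(\tfrac\pi2)\|\chi'\|^2e^{-i|k|\xi}+O(c_1)\Big).
\end{align*}
Fix $c_1$ small, take $w$ small, and integrate up to $c_1/w$. Since $|y|\ls w^{1/2}\|u\|$, we get $w^{1/2}\sup_t\|u\|\gtrsim\kappa mw^{-2}$. That is, $\sup_t\|u\|\gtrsim\kappa Mw^{-7/4}\|u_0\|$, and $w^{-7/4}=\nu^{-7/12}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
{\bf a)} Let again $g=\langle f\rangle$ and $h=f_{\neq}$. As in \cite{FL,GH}, we use the free energy $F=\nu\int g\log g+\frac\kappa2\int g\,(\mathbb U*g)$, where $\mathbb U'=\Psi$. Put $j=\nu g'-bg$. Then $\pa_tg=\pa(j-\kappa\langle L[h]f\rangle)$ and $|\langle L[h]f\rangle|\le\|L[h]\|_{L^\infty}g$. Hence
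\[
\frac{dF}{dt}\le-\frac12\int\frac{j^2}g\,d\te+\frac{\kappa^2}2\|L[h]\|_{L^\infty}^2 .
\]
As $F$ is bounded below, \eqref{ED} gives $\int_0^\infty\|j\|_{L^1}^2dt<\infty$. By \eqref{zero}, $\pa_tg-\nu g''$ is bounded in $H^{-1}$. Duhamel's formula for the heat equation bounds $g$ in $H^{1/2}$, and $\pa_tg$ is bounded in $H^{-2}$. So $g$ is uniformly continuous in time with precompact range in $L^2$. Every limit point is therefore attained along times at which $\|j\|_{L^1}\to0$, and it belongs to $\mathcal S$.

{\bf b)} Let $\nu_1=\nu^{4/5}$ and write
\[
(D-\nu_1\pa^2)h=\pa\big((\nu-\nu_1)\pa h-\kappa(L[f]f)_{\neq}\big).
\]
Apply \eqref{A1} and \eqref{A3} with $b=0$ and noise $\nu_1$. On nonzero modes the corresponding propagator satisfies $\|S(s+\tau,s)\pa\|\ls(\nu_1\tau)^{-1/2}e^{-c\nu_1^{1/2}\tau}$, and the integral of this bound is $O(\nu_1^{-3/4})$. Use Young's inequality for $h$, \eqref{nash} with $a=\nu^{1/5}$ for $g$, and \eqref{enf}. With all norms taken in $L^2(0,t;L^2)$, we find
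\[
\|f\|\ls C_*+\nu^{1/5}\|\pa f\|+\kappa\nu^{-3/5}\|f\|+\nu^{-1/10}t^{1/2},\qquad\|\pa f\|\ls C_*+(\kappa/\nu)^{1/2}\|f\|,
\]
where $C_*$ depends on $\nu$ and the datum but not on $t$. Since $\kappa\nu^{-3/5}\le\nu^\gamma$, the terms with $\|f\|$ on the right can be absorbed. Letting $t\to\infty$, we find a time $t_*$ with $\|f(t_*)\|_{L^2}\ls\nu^{-1/10}$. From that time on, \eqref{hyp} holds with $\gamma/2$ in place of $\gamma$.
\end{proof}

\appendix
\section{Linear Enhanced Dissipation and Mixing with a Drift}\label{appA}
Here $b$ is any smooth drift with $|\pa^jb|\le C_j\kb$. The proof adapts probabilistic methods developed for shear flows: integration by parts on path space and Girsanov's theorem \cite{Vil,GLM}, and stationary phase for a fixed Brownian path \cite{LL}. Without drift, $L^2$ bounds like \eqref{A3} appear in \cite{CDG1,BF}.

\begin{lem}\label{lemA}
Let $\phi(s)=S(t,s)^*\phi(t)$, $\tau=t-s>0$, $k\ne0$, $q\in\{2,\infty\}$ and $\langle u\rangle=\langle\phi\rangle=0$.

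\noindent{\bf a)} There are universal constants $C_0,\delta_0>0$ such that
\begin{align}
\|\phi_k(s)\|_{L^q}&\le C_0e^{-\delta_0(\nu|k|)^{1/2}\tau}\|\phi_k(t)\|_{L^q},\label{A1}\\
\|S(t,s)u\|_{H^{-1}}&\le C_0\tau^{-1/2}\|u\|_{H^1}\qquad\text{if }\tau\le T.\label{A2}
\end{align}

\noindent{\bf b)} If $b$ is tame on a window $I\supset[s,t]$, then
\begin{gather}
\|\pa\phi_k(s)\|_{L^q}+\tau\|k\cdot p^\perp\phi_k(s)\|_{L^q}\ls(\nu\tau)^{-1/2}\|\phi_k(t)\|_{L^q},\label{A3}\\
\|S(t,s)u\|\ls(\tau_0/\tau)^{3/4}\|u\|_{H^1}.\label{A4}
\end{gather}
If moreover $\tau\ge1$, then on $I\cap[t-2\tau,t-\tau]$ the function $\pa\phi$ is a multiplier of size
\begin{equation}\label{A5}
\min\big\{(\nu\tau)^{-3/4}\|\phi(t)\|,\ (\nu(\tau+\tau_0))^{-1/2}\|\phi(t)\|_{H^1}\big\}.
\end{equation}
\end{lem}

\begin{proof}
We fix $k$ and drop it from $\phi_k$. Let $\tau\le T$. Let $d\Theta_r=b(r,\Theta_r)dr+\sqrt{2\nu}\,d\mathsf B_r$ with $\Theta_s=\te$, and let $\te_r$ be the trajectory without noise. Then
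\begin{equation}\label{FK2}
\phi(s,\te)=\E\big[e^{i\varphi}\phi(t,\Theta_t)\big],\qquad\varphi=\int_s^tv\,k\cdot p(\Theta_r)\,dr .
\end{equation}
As $T\|b\|_{C^3}\to0$, the transition operator of $\Theta$ has norm at most $2$ on every Lebesgue space. By Nash's inequality it maps $L^2$ to $L^\infty$ with norm at most $C(\nu\tau)^{-1/4}$. The constants in Steps 1 and 2 are universal.

\step1{Integration by parts} Let $\chi$ be Lipschitz on $[s,t]$, with $\chi(s)=\chi(t)=0$ and $|\dot\chi|\le1/\tau$. The path $\Theta+y\chi$ solves the same equation as $\Theta$, with $d\mathsf B$ shifted by $(2\nu)^{-1/2}(y\dot\chi+b(\Theta)-b(\Theta+y\chi))dr$. Differentiating Girsanov's formula at $y=0$ gives
\[
\E\Big[e^{i\varphi}\phi(t,\Theta_t)\,i\!\int_s^tv\chi\,k\cdot p^\perp(\Theta_r)dr\Big]=\frac1{\sqrt{2\nu}}\E\Big[e^{i\varphi}\phi(t,\Theta_t)\int_s^t(\dot\chi-b'\chi)\,d\mathsf B\Big].
\]
Since $\E|\Theta_r-\te_r|^2\le C\nu\tau$, the Cauchy--Schwarz inequality yields
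\begin{equation}\label{G}
\Big|\int_s^tv\chi\,k\cdot p^\perp(\te_r)dr\Big|\,|\phi(s,\te)|\le C\,\frac{1+\nu|k|\tau^2}{(\nu\tau)^{1/2}}\big(\E|\phi(t,\Theta_t)|^2\big)^{1/2}.
\end{equation}

\step2{Proof of {\bf a)}} Take $\tau=\tau_k=(\nu|k|)^{-1/2}$ and $\chi=(r-s)(t-r)/\tau^2$. Then \eqref{G} reads $|A\,\phi(s)|\le C(\nu\tau_k)^{1/2}\|\phi(t)\|_{L^\infty}$, where $A(\te)$ is $C^1$-close to $k\cdot p^\perp/|k|$ and so has two simple zeros. Since also $|\phi(s)|\le\|\phi(t)\|_{L^\infty}$, the evolution over time $\tau_k$ maps $L^\infty$ to $L^2$ with norm at most $C(\nu\tau_k)^{1/4}$. Over time $K\tau_k$ it maps $L^2$ to $L^\infty$ with norm at most $C(K\nu\tau_k)^{-1/4}$. For a large universal $K$, the two compositions have norm at most $1/2$. Iteration proves \eqref{A1}.

Outside an event of probability at most $\nu$, we have $\sup_r\sqrt\nu|\mathsf B_r-\mathsf B_s|\le\nu^{1/8}$. For such a path, the maps $\te\mapsto\Theta_r$ are $C^2$-close to the identity, and $\varphi/(|k|\int_s^tv)$ is $C^2$-close to $k\cdot p/|k|$. Van der Corput's lemma gives
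\[
\Big|\int\overline{u_k}\,e^{i\varphi}\phi(t,\Theta_t)\,d\te\Big|\le C\tau^{-1/2}\|u_k\|_{H^1}\|\phi(t)\|_{H^1}.
\]
Taking expectations and summing over $k$ proves \eqref{A2}.

\step3{Proof of \eqref{A3} and \eqref{A4}} By \eqref{tame}, $\te_r$ is within $O(\nu^{3/4}\tau)$ of the trajectory of $\bar b$, whose $i$-th time derivative is $O(\kb^i)$. Taylor's formula shows that $k\cdot p^\perp(\te_r)$ is a polynomial in $r$ of degree at most $N$, up to $O(|k|\nu^{3/4}\tau)$. Choose $\chi$ as $(r-s)(t-r)/\tau^2$ times a polynomial of degree at most $N$, so that
\[
\int_s^tv\chi\,\pi\,dr=c_N\tau\,\pi(s)\qquad\text{for every polynomial $\pi$ of degree at most }N.
\]
After rescaling to $[0,1]$, the Gram matrix of this problem is uniformly positive, because $v\ge1/2$. So $|\dot\chi|\le1/\tau$ for a suitable $c_N>0$. Now \eqref{G} bounds the second term of \eqref{A3}, with an extra factor $(1+\nu|k|\tau^2)^2$. We remove this factor by using \eqref{A1} on $[t',t]$, where $t'=t-\tau/2$.

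For the first term, note that $P\phi'+\nu\pa^2\phi'=-b'\phi'-iv\,k\cdot p^\perp\phi$. For $r\in[s,t']$ this implies
\[
(\pa_r+b\pa+\nu\pa^2)\big(\nu(t'-r)|\phi'|^2+|\phi|^2\big)\ge-\nu\tau^2|k\cdot p^\perp\phi|^2 .
\]
Apply It\^o's formula, take the $L^{q/2}$ norm, and use the bound just proved. This completes \eqref{A3}. Splitting $\T$ according to the size of $|k\cdot p^\perp|$ gives
\[
\|\phi(s)\|_{L^1}\ls\|\phi(s)\|^{1/2}\|k\cdot p^\perp\phi(s)\|^{1/2}\ls(\nu\tau^3)^{-1/4}\|\phi(t)\|.
\]
By duality and $H^1(\T)\subset L^\infty$, we get \eqref{A4}.

\step4{Proof of \eqref{A5}} Let $\beta(\tau)$ be the left side of \eqref{A3} with $q=\infty$. Duhamel's formula for $\phi'$ on $[s,t']$, with the gradient bound \eqref{A3} applied to each term, gives
\[
(\nu\tau)^{1/2}\|\phi''(s)\|_{L^\infty}\ls\sup_{[\tau/2,\tau]}\beta .
\]
So it suffices to bound $\beta(\tau)$ for $\tau\ge1/2$ and to sum the squares over $k$. We know that $\beta\ls(\nu\tau)^{-1/2}\|\phi(t)\|_{L^\infty}$. Combined with the $L^2\to L^\infty$ bound, this gives $\beta\ls(\nu\tau)^{-3/4}\|\phi(t)\|$. Finally, Duhamel's formula for $\phi'$ on $[s,t]$ and \eqref{A3} give
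\[
\beta\ls\nu^{-1/4}\|\phi'(t)\|+\|\phi(t)\|_{L^\infty}\int_0^\infty\min\{|k|,(\nu r^3)^{-1/2}\}\,dr\ls\nu^{-1/3}\big(\|\phi'(t)\|+|k|\|\phi(t)\|\big).
\]
Here the integral is $O(|k|^{1/3}\nu^{-1/3})$, and we used $|k|^{1/2}\|\phi\|_{L^\infty}\ls\|\phi'\|+|k|\|\phi\|$. Since $\nu^{-1/3}=(\nu\tau_0)^{-1/2}$, the three bounds give \eqref{A5}.
\end{proof}

\section{The Space-Time Estimates of the Interaction}\label{appB}
Throughout, $b$ is tame on a window $J$. We fix $k\neq0$ and measure $\te$ from its direction, so that $\rho^2=\ell^2+\sin^2\te$ and $\Omega=\cos\te-\cos\eta$. All estimates are uniform in $k$.

\begin{lem}[Kato Smoothing]\label{lemK}
If $\nu^{1/4}\le\ell\le1$ and $\ell^2|J|\le\Lambda^2$, then $\int_J\cN(u)^2dt\la\|u\|_E\|u\|_X$.
\end{lem}

\begin{proof}
Put $\mathcal E=\|u\|_E\|u\|_X$. The operator $\mathcal B=iv|k|\cos\te+b\pa+b'/2$ is skew-adjoint. Let $A$ be independent of time, with $\|A\|+\ell\|[\pa,A]\|\le K$. Since $\nu|J|\le\Lambda^2\ell^2$, both $A$ and $A^*$ have norm $\la K$ on $E$. Differentiating $(Au,u)$ in time therefore gives
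\begin{equation}\label{comm}
\Big|\int_{J'}([\mathcal B,A]u,u)\,dt\Big|\la K\mathcal E\qquad\text{for every interval }J'\subset J.
\end{equation}

\step1{The flux through the critical points} Let $\te_c\in\{0,\pi\}$. Take for $A$ a smooth function on $\T$ with $A'=1/\rho$ for $|\te-\te_c|\le\pi/2$, with $|A'|\ls\Lambda$ elsewhere, and with $|A|\ls\Lambda$. Then $[\mathcal B,A]=bA'$. On this half circle, \eqref{tame} gives $b/\rho=\bar b(t,\te_c)/\rho+O(\nu^{1/2})$. On the other half, $|bA'|\la\nu^{1/2}$. The polynomial $\bar b(\cdot,\te_c)$ has constant sign on each of at most $N+1$ intervals. Applying \eqref{comm} on each of them, for both $\te_c$, we obtain
\begin{equation}\label{flux}
\int_J\|\omega^{1/2}u\|^2dt\la\mathcal E .
\end{equation}

\step2{The moments} Split a test function in the definition of $\|u\|_*$ by a smooth dyadic partition in $|\sin\te|$. The piece with $|\sin\te|\le\ell$ contributes $O(\ell\|u\|)$, which \eqref{flux} controls. There are $O(\Lambda)$ other pieces. Each is supported in the middle half of an arc $\Gamma$ of length $a\gtrsim\ell$ on which $|\sin\te|\approx a$. By Fourier series on $\Gamma$, it equals
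\[
a^{1/2}\sum_nc_n\zeta_n,\qquad\zeta_n=\chi_\Gamma e^{2\pi in\te/a},\qquad|c_n|\ls(1+|n|)^{-3},
\]
with a fixed cutoff $\chi_\Gamma$ adapted to $\Gamma$. It thus suffices to prove
\begin{equation}\label{mom}
a\int_J\Big|\int\zeta_nu\,d\te\Big|^2dt\la(1+n^2)\mathcal E .
\end{equation}

Let $A$ have the principal value kernel $-ia\,\overline{\zeta_n(\te)}\zeta_n(\eta)/\Omega$. Then
\[
([iv|k|\cos\te,A]u,u)=v|k|a\Big|\int\zeta_nu\,d\te\Big|^2 .
\]
The kernel has the form $q(\te,\eta)/(\te-\eta)$, with $q$ supported in $\Gamma\times\Gamma$ and $|\nabla^jq|\ls((1+|n|)/a)^j$. By comparison with the Hilbert transform, any kernel of this form defines an operator of norm $\ls\|q\|_{L^\infty}+a\|\nabla q\|_{L^\infty}$. The commutators of $A$ with $\pa$ and with $b\pa+b'/2$ have the same form, with $q$ replaced by $(\pa_\te+\pa_\eta)q$ and by
\[
\Big(b(\te)\pa_\te+b(\eta)\pa_\eta+\frac{b'(\te)+b'(\eta)}2-\frac{b(\te)-b(\eta)}{\te-\eta}\Big)q .
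\]
So \eqref{comm} applies with $K\ls1+n^2$. The second commutator acts on $L^2(\Gamma)$ with norm
\[
\ls(1+n^2)\big(a^{-1}\sup_\Gamma|b|+\kb\big)\ls(1+n^2)\inf_\Gamma\omega .
\]
Its contribution is controlled by \eqref{flux}, and \eqref{mom} follows.
\end{proof}

A function of $\te$, or of $(\te,\eta)$, is a \emph{symbol of size $m$} if each derivative $(\rho(\te)\pa_\te)^i(\rho(\eta)\pa_\eta)^j$ of it is $O(m)$. If $K$ is a symbol of size $(\rho(\te)\rho(\eta))^{1/2}$, then $Ku$ is a symbol of size $\rho^{1/2}\|u\|_*$. By \eqref{struct}, $\Psi(\eta-\te)$ is a symbol of size $\rho(\te)+\rho(\eta)\ls\ell^{-1/2}(\rho(\te)\rho(\eta))^{1/2}$. Hence, for every admissible $\ell$,
\begin{equation}\label{nonull}
|(\cL u,F)|\ls\ell^{-1/2}\|u\|_*\|F\|_* .
\end{equation}
The next lemma removes the factor $\ell^{-1/2}$, up to a commutator with $P$. Given $u$, a \emph{remainder} is a sum $r=r_1+r_2$, where $r_1$ is a symbol of size $\rho^{1/2}\cN(u)$ and $\|\omega^{-1/2}r_2\|\la\cN(u)$. Remainders satisfy $|(r,F)|\la\cN(u)\cN(F)$, and they are stable under multiplication by symbols of size one.

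\begin{lem}[Null Structure]\label{lemQ}
Let $\ell=\nu^{1/4}$ and
\[
d=\rho(\te)+\rho(\eta)+\operatorname{dist}(\te,\eta),\qquad Q=\frac{\Psi(\eta-\te)}{i\Omega+\rho(\te)\rho(\eta)},\qquad U(\te)=\int\frac{|u(\eta)|}{d(\te,\eta)}\,d\eta .
\]
Then $Q$ is a symbol of size $1/d$, and
\begin{gather}
|i\Omega+\rho(\te)\rho(\eta)|\gtrsim d^2,\label{den}\\
\omega(\eta)\rho(\eta)\ls\omega(\te)\,d,\label{om}\\
\|U\|\la\|u\|,\qquad\|\omega^{1/2}U\|\la\cN(u).\label{U}
\end{gather}
The function $Q(\nu u''-b'u)$ is a remainder, and so is every function that is $O(\omega U)$. Moreover
\begin{equation}\label{null}
v|k|\,\cL u=PQu-QPu+|k|r,\qquad r\text{ a remainder}.
\end{equation}
\end{lem}

\begin{proof}
We have $\Omega^2+\sin^2\te\sin^2\eta=(1-\cos\te\cos\eta)^2$. The quantity $1-\cos\te\cos\eta$ is at least $\frac12(\sin^2\te+\sin^2\eta)$ and at least $\sin^2\frac{\te-\eta}2$. Together with $\rho(\te)\rho(\eta)\ge\ell^2$, this proves \eqref{den}. The weighted derivatives of the denominator are $O(d^2)$, so $Q$ is a symbol of size $1/d$.

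Inequality \eqref{om} follows from $|b(\eta)|\le|b(\te)|+C\kb d$ and $\kb\le\ell^2$. With its symmetric version it implies
\[
\frac{\omega(\te)+\omega(\eta)}d\ls\Big(\frac{\omega(\te)\omega(\eta)}{\rho(\te)\rho(\eta)}\Big)^{1/2}.
\]
Since $\int\rho^{-1}\ls\Lambda$, every kernel $K$ bounded by the left side satisfies $\|\omega^{-1/2}Ku\|\la\|\omega^{1/2}u\|$. This covers $\omega U$, the kernel $\nu\pa_\eta^2Q-b'(\eta)Q$, and the kernel $b(\te)\pa_\te Q+\pa_\eta(b(\eta)Q)$ of $[b\pa,Q]$. The bound on $\|U\|$ follows from $d\ge(\rho(\te)\rho(\eta))^{1/2}$.

Finally, $[D,Q]$ has kernel $iv|k|\Omega Q$, and $\Psi(\eta-\te)-i\Omega Q=\rho(\te)\rho(\eta)Q$ is a symbol of size $(\rho(\te)\rho(\eta))^{1/2}$. This proves \eqref{null}.
\end{proof}

\begin{lem}[Trilinear Estimates]\label{lemT}
Let $h,u,w$ be functions on $J\times\T^2\times\T$, with $\langle h\rangle=0$ and $w$ a multiplier of size $A$. Then for every $k$,
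\begin{equation}\label{prod}
\|(uw)_k\|_E\ls A\|u\|_E,\qquad\|(uw)_k\|_X\ls A\|u\|_X .
\end{equation}
For any speed $v$ and any $\tau\in[1,T]$ with $|J|\le\tau$,
\begin{equation}\label{triII}
\Big|\int_J\iint L[h]\,u\,w\Big|\la A\,\tau^{1/4}\big(\|h\|_E\|h\|_X\|u\|_E\|u\|_X\big)^{1/2}.
\end{equation}
If $\int_J|\dot v|\le V$, then
\begin{equation}\label{triI}
\Big|\int_J\iint L[h]\,u\,w\Big|\la A\,\|h\|_X\|u\|_X .
\end{equation}
\end{lem}

\begin{proof}
If $Pu=G_1+\nu^{1/2}\pa G_2$ and $Pw=\pm\nu w''+r$, then
\[
P(uw)=wG_1-\nu^{1/2}w'G_2\mp\nu u'w'+ur+\nu^{1/2}\pa\big(wG_2\pm\nu^{1/2}uw'\big).
\]
Estimate each product by $\|(uw)_k\|\le\|u\|(\sum_l\|w_l\|_{L^\infty}^2)^{1/2}$ and use the Cauchy--Schwarz inequality in time. This gives \eqref{prod}.

With $F=\overline{uw}$, the trilinear integral is $\sum_{k\ne0}\Phi_k\int_J(\cL h_k,F_k)dt$. For \eqref{triII}, use \eqref{nonull}, Lemma \ref{lemK} with $\ell=\max(\tau^{-1/2},\nu^{1/4})$, and \eqref{prod}.

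For \eqref{triI}, divide \eqref{null} by $v|k|$ and integrate by parts:
\begin{align*}
\int_J(\cL h_k,F_k)\,dt={}&\Big[\frac{(Qh_k,F_k)}{v|k|}\Big]_{\min J}^{\max J}+\int_J\frac{(r,F_k)}v\,dt\\
&-\int_J\frac{\big(Qh_k,(P+b'-\dot v/v)F_k\big)+(Ph_k,Q^*F_k)}{v|k|}\,dt .
\end{align*}
By Lemma \ref{lemQ}, the operators $Q$, $Q^*$, $\ell\pa Q$ and $\ell\pa Q^*$ have norm $\la1$ on $L^2$. Hence $Q$ and $Q^*$ have norm $\la1$ on $E$. Lemma \ref{lemK} controls the term with $r$. So the right side is $\la\|h_k\|_X\|F_k\|_X$, and \eqref{prod} concludes the proof.
\end{proof}

\end{document}
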